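# The slowest runner is almost free: a short proof of the Perarnau–Serra bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perarnau and Serra proved that for any $n$ nonzero speeds there is a time at which all $n$ runners are at distance at least $1/(2n-2+o(1))$ from the origin. We prove this in a few lines by computing one Fourier coefficient, and we obtain the error term $O(n^{-2})$. A short supplement removes the error term for every $n\ge5$, even for real speeds and arbitrary starting points.

## 1. Introduction

Write $\|x\|$ for the distance from $x$ to the nearest integer, and let $e(x)=e^{2\pi ix}$. The *gap of loneliness* of nonzero integers $v_1,\dots,v_n$ is
$$
\delta=\max_{t\in[0,1]}\ \min_{1\le j\le n}\|v_jt\|.
$$
The Lonely Runner Conjecture of Wills [13] and Cusick [6] asserts that $\delta\ge 1/(n+1)$.

### Previous results

The union bound gives $\delta\ge1/(2n)$. Chen [4] improved this to $1/(2n-1+\frac1{2n-3})$, and Chen and Cusick [5] obtained $1/(2n-3)$ when $2n-3$ is prime. The main theorem of Perarnau and Serra [10, Theorem 3] is that, uniformly in the speeds,
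$$
\delta\ge\frac1{2n-2+o(1)}\qquad(n\to\infty).\tag{1}
$$
Their proof starts from an exact formula for the time that two runners spend near the origin together, and bounds its error term by a long case analysis. It then builds a spanning tree consisting mostly of well-correlated pairs and applies Hunter's Bonferroni-type inequality.

Stronger asymptotic bounds are now known, and each implies (1).

- Tao [12] proved $\delta\ge\frac1{2n}+\frac{c\log n}{n^2(\log\log n)^2}$, using third moments, generalized arithmetic progressions and a sieve.
- Bedert [1] proved $\delta\ge\frac1{2n}+n^{-5/3-o(1)}$, using Riesz products, additive dimension and dense models. A note of Bedert and Hu, described in [9], improves $5/3$ to $13/8$.
- Beker [2] reports that a recent preprint of Hu and Jing proves $\delta\ge\frac{1+c}{2n}$ for an absolute constant $c>0$.

I know the Bedert–Hu note and the Hu–Jing preprint only through these descriptions.

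### What is new

The main contribution is a very short, self-contained proof of (1), in the following explicit form.

**Theorem 1.** *Let $n\ge2$, and let $v_1,\dots,v_n$ be nonzero integers with gap of loneliness $\delta$. Then*
$$
2n\delta-1\ \ge\ \frac{\sin 2\pi\delta}{\pi}.\tag{2}
$$
*Consequently, there is $t\in(0,1)$ such that*
$$
\|v_jt\|\ \ge\ \frac1{2n-2+4/(n-1)^2}\qquad\text{for all } j.\tag{3}
$$

Section 2 contains the whole proof. It uses one integral and the triangle inequality. It needs no estimate for intersections of pairs or triples and no result from the literature.

Integer speeds are the setting of [10]. In Section 3, which is not needed for (1), we show that the same argument applies to real speeds and arbitrary starting points. Two more Fourier coefficients then remove the error term.

**Theorem 2.** *Let $n\ge5$, let $0<v_1<\dots<v_n$ be real, and let $s_1,\dots,s_n\in\mathbb R$. Then there is $t\in\mathbb R$ such that*
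$$
\|v_jt+s_j\|>\frac1{2n-2}\qquad\text{for all } j.
$$

For a common starting point and large $n$, the later bounds listed above are stronger, and the novelty here is the proof. For arbitrary starting points, Theorem 2 improves the bound $1/(2n)$ recorded by Poliakova [11].

### Sources of the idea

We adapt the classical argument of Mirsky–Newman and Davenport–Rado (see [8]). It shows that the integers cannot be partitioned into finitely many residue classes with distinct moduli greater than $1$, because the class with the longest period has a frequency that no other class can cancel. Here the longest period belongs to the slowest runner.

The nonnegative function $G$ below appears in Tao [12]. Bedert [1] uses its Fourier expansion and tests it against Riesz products. Our argument amounts to using a single Riesz factor, placed at the slowest speed, where the other runners contribute nothing.

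## 2. Proof of Theorem 1

Changing signs and deleting repeated speeds leaves $\delta$ unchanged and does not increase $n$. So in proving (2) we may assume $0<v_1<\dots<v_n$.

Let $\chi(x)=1$ if $\|x\|\le\delta$, and $\chi(x)=0$ otherwise. By the definition of $\delta$, at every time some runner is within $\delta$ of the origin. Hence
$$
G(t):=\sum_{j=1}^n\chi(v_jt)-1\ \ge\ 0,\qquad\text{and}\qquad\int_0^1G(t)\,dt=2n\delta-1 .
$$

Put $I_j=\int_0^1\chi(v_jt)\,e(-v_1t)\,dt$. The integrand has period $1$, so the substitution $t\mapsto t+1/v_j$ gives $I_j=e(-v_1/v_j)\,I_j$. For $j\ge2$ we have $0<v_1/v_j<1$, and therefore $I_j=0$. For $j=1$, the substitution $x=v_1t$ and periodicity give
$$
I_1=\int_{-\delta}^{\delta}e(-x)\,dx=\frac{\sin2\pi\delta}{\pi}.
$$
Since $\int_0^1e(-v_1t)\,dt=0$ and $G\ge0$, we conclude that
$$
\frac{\sin2\pi\delta}{\pi}=\left|\int_0^1G(t)\,e(-v_1t)\,dt\right|\le\int_0^1G(t)\,dt=2n\delta-1 .
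$$
This proves (2).

In particular $\delta>0$, so the maximum defining $\delta$ is attained at some $t\in(0,1)$. If $\delta\ge1/(2n-2)$, then (3) holds. Otherwise, insert $\sin x\ge x-x^3/6$ into (2) and divide by $\delta$ to get
$$
\frac1\delta\ \le\ 2n-2+\frac{4\pi^2}{3}\delta^2\ \le\ 2n-2+\frac{\pi^2}{3(n-1)^2}.
$$
As $\pi^2/3<4$, this gives (3). ∎

**Remark.** The proof explains the number $2n-2$. Choose $t\in[0,1]$ at random with density $1-\cos2\pi v_1t$. Each of the $n-1$ faster runners is still within $\delta$ of the origin with probability exactly $2\delta$. For the slowest runner, this probability drops to $2\delta-\frac1\pi\sin2\pi\delta=O(\delta^3)$. So the union bound has to pay, in effect, for only $n-1$ runners.

## 3. Supplement: proof of Theorem 2

Let $n\ge2$, let $0<v_1<\dots<v_n$ and $s_1,\dots,s_n$ be real, and suppose that $\delta\in(0,\frac12]$ satisfies
$$
\min_j\|v_jt+s_j\|\le\delta\qquad\text{for all }t\in\mathbb R.\tag{4}
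$$
After translating time, we may assume $s_1=0$. Define $\chi$ as before, and put
$$
G(t)=\sum_{j=1}^n\chi(v_jt+s_j)-1\ge0,\qquad \theta=2\pi\delta,\qquad K=n-\frac1{2\delta}.
$$
Let $S(x)=\int_0^1\cos(xu)\,du$, so that $S(x)=(\sin x)/x$ for $x\neq0$. The integral shows that $S(x)\ge1-x^2/6$ and $|S'(x)|\le\frac12$.

**Fourier coefficients.** We replace integrals over $[0,1]$ by long-time averages:
$$
M(f)=\lim_{T\to\infty}\frac1T\int_0^Tf(t)\,dt,\qquad \widehat f(\xi)=M\big(f(t)e(-\xi t)\big).
$$
For $f(t)=\chi(vt+s)$ with $v>0$, these limits exist, and
$$
\widehat f(\xi)=
\begin{cases}
2\delta\,S(m\theta)\,e(ms)&\text{if }\xi=mv\text{ with }m\in\mathbb Z,\\
0&\text{if }\xi\notin v\mathbb Z.
\end{cases}\tag{5}
$$
Indeed, the integrals of $f(t)e(-\xi t)$ over consecutive intervals of length $1/v$ form a geometric progression with ratio $e(-\xi/v)$. If $\xi\notin v\mathbb Z$, its partial sums are bounded, so the mean is $0$. If $\xi=mv$, the mean equals the mean over one period, which is $e(ms)\int_{-\delta}^{\delta}e(-mx)\,dx$.

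From (5) we obtain
$$
M(G)=2n\delta-1=2\delta K,\qquad \widehat G(\pm v_1)=2\delta S(\theta).\tag{6}
$$
Since $G\ge0$, it follows that $K\ge S(\theta)$. This is inequality (2), now for real speeds and arbitrary starting points.

**The second-slowest runner.** Consider the frequencies $v_2$ and $v_2-v_1$. Both lie in $(0,v_2]$, so the contributions to $\widehat G$ are as follows.

- The constant $-1$ and the runners $j\ge3$ contribute nothing at either frequency.
- Runner $2$ contributes $2\delta S(\theta)e(s_2)$ at $v_2$ and nothing at $v_2-v_1$.
- Runner $1$ contributes nothing unless $v_2=mv_1$ for an integer $m$. In that case it contributes $2\delta S(m\theta)$ and $2\delta S((m-1)\theta)$, which differ by at most $2\delta\cdot\theta/2$.

Therefore
$$
\big|\widehat G(v_2)-\widehat G(v_2-v_1)\big|\ \ge\ 2\delta\big(S(\theta)-\theta/2\big).
$$
On the other hand, the Cauchy–Schwarz inequality with the nonnegative weight $G$, together with (6), gives
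$$
\begin{aligned}
\big|\widehat G(v_2)-\widehat G(v_2-v_1)\big|^2
&=\Big|M\Big(G(t)\,e(-v_2t)\,\big(1-e(v_1t)\big)\Big)\Big|^2\\
&\le M(G)\cdot M\big(G(t)\,(2-2\cos2\pi v_1t)\big)\\
&=(2\delta)^2\cdot2K\big(K-S(\theta)\big).
\end{aligned}
$$
Thus (4) implies
$$
S(\theta)-\frac\theta2\ \le\ \sqrt{2K\big(K-S(\theta)\big)}.\tag{7}
$$

**Conclusion.** Suppose that Theorem 2 fails for some $n\ge5$. Then (4) holds with $\delta=1/(2n-2)$. For this value, $K=1$ and $\theta=\pi/(n-1)<0.8$, so $S(\theta)>1-0.64/6>0.89$. The left side of (7) exceeds $0.49$, while the right side is less than $\sqrt{0.22}<0.47$. This is a contradiction. ∎

**Remarks.**

1. With arbitrary starting points, some distinctness assumption is necessary. Equal speeds with $s_j=j/n$ have gap exactly $1/(2n)$.
2. With a common starting point, Theorem 2 applies to any $n\ge5$ nonzero speeds: take absolute values and replace repetitions by new speeds. The Lonely Runner Conjecture is known for $n=3$ [3] and $n=4$ [7], giving gaps of at least $1/4$ and $1/5$. Hence the gap of loneliness is at least $1/(2n-2)$ for every $n\ge3$. This fails for $n=2$, since the speeds $1,2$ have gap $1/3$.
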